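\documentclass[oneside,a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[body={15cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alex}{Alex}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\pagestyle{plain}
\title{The Sharafutdinov Retraction onto a Soul of Codimension Two
Is a Submetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C23}
\keywords{Alexandrov space, soul, Sharafutdinov retraction, submetry,
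gradient flow}

\begin{abstract}
Let $X$ be a complete noncompact Alexandrov space of nonnegative
curvature whose soul $S$ has codimension two. We prove that the
Sharafutdinov retraction $\pi:X\to S$ is a submetry, in every finite
dimension and with no assumption on the singularities of $X$. This was
known when $X$ is topologically nice or four-dimensional. As
applications, we obtain the Soul Conjecture for souls of codimension
two, and we show that $\pi$ is the nearest point projection and
satisfies the Pythagorean identity.
\end{abstract}
\maketitle

\section*{Introduction}

By the Soul Theorem of Cheeger and Gromoll \cite{CG}, a complete
noncompact manifold $M$ of nonnegative sectional curvature is
diffeomorphic to the normal bundle of a compact totally convex
submanifold $S$, its soul. Sharafutdinov found a $1$-Lipschitz
retraction onto $S$, and Perelman discovered that such a map is rigid.

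\begin{theorem}[\cite{Pe2}]\label{thm:smooth}
A $1$-Lipschitz retraction $M\to S$ is the nearest point projection and
is a Riemannian submersion. If $S$ is not a point, then every point of
$M$ lies on a flat totally geodesic strip.
\end{theorem}

The soul and the retraction also exist in Alexandrov geometry.

\begin{theorem}[\cite{Pe1}]
A complete noncompact finite-dimensional Alexandrov space $X$ of
nonnegative curvature admits a $1$-Lipschitz deformation retraction
$\pi$ onto a compact convex subset $S$ without boundary.
\end{theorem}

The construction of the soul $S$ and of the Sharafutdinov retraction
$\pi$ is recalled in Section 1.1. The question whether
Theorem~\ref{thm:smooth} extends to this setting goes back to
\cite{Pe2}.

\begin{problem}\label{prob}
(1) (Submetry Conjecture) Is $\pi$ a submetry, that is, does it map
each closed ball onto the closed ball of the same radius?

(2) (Soul Conjecture) If $X$ has curvature $\ge\kappa>0$ on a nonempty
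open set, is $S$ a point?
\end{problem}

Shioya and Yamaguchi \cite{SY} settled the cases where $S$ has
dimension one or codimension one. For codimension two, Li \cite{Li}
proved that $\pi$ is a submetry provided that $X$ is topologically
nice, which means that all iterated spaces of directions are
homeomorphic to spheres. Rong and Wang \cite{RW1} treated all
four-dimensional spaces without boundary; their argument uses the fact
that the soul is then a surface. (A paper on codimension two is listed
as in preparation in \cite{RW2}; we know of no account going beyond
\cite{RW1}.) Li and Rong \cite{LR} determined the structure of the
topologically nice spaces with souls of codimension two. They also
answered (1) when all normal directions at a regular point of $S$ are
tangent to rays.

We answer both questions for all souls of codimension two. Throughout,
$X$ may have boundary.

\begin{thmA}
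Let $X$ be a complete noncompact $n$-dimensional Alexandrov space of
nonnegative curvature whose soul $S$ has dimension $n-2$. Then
$\pi:X\to S$ is a submetry.

Moreover, for any $x\in X$ and $z\in S$ there are a minimal geodesic
$\gamma:[0,l]\to S$ from $\pi(x)$ to $z$ and an isometric embedding
$\iota:[0,l]\times[0,\infty)\to X$ with $\iota(0,0)=x$ and
$\pi(\iota(t,r))=\gamma(t)$.
\end{thmA}

\begin{corollary}\label{cor:soul}
If $X$ as in Theorem A has curvature $\ge\kappa>0$ on a nonempty open
set, then $S$ is a point.
\end{corollary}

We also identify $\pi$, as in the first assertion of
Theorem~\ref{thm:smooth}.

\begin{thmB}
For $X$ as in Theorem A, the map $(\pi,\dist_S):X\to S\times\R$ is
$1$-Lipschitz, and
\[
|xz|^2=|x\,\pi(x)|^2+|\pi(x)\,z|^2\qquad\text{for all }x\in X,\ z\in S.
\]
In particular, $\pi(x)$ is the unique point of $S$ nearest to $x$.
\end{thmB}

We do not settle Open problem~\ref{prob} in codimension three or more.

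Here is an outline of the proof of Theorem A. The method of
\cite{Li,RW1} is to consider the union $\mathcal F$ of the rays from
$S$, to show that $\dist_{\mathcal F}$ is concave, and to move the
cross-sections of $\mathcal F$ by its gradient flow. In general these
cross-sections are branched covers of $S$, and it is not clear that the
flow does not shrink them. We flow a different set.

Let $f$ be the Busemann function. Call a closed set $A\subset X$
\emph{horizontal} if for all $y\in A$ and $z\in S$ there is $w\in A$
with
\[
\pi(w)=z,\qquad |yw|=|\pi(y)\,z|,\qquad f(w)=f(y).
\]
The closure of a union of horizontal sets is horizontal, so there is a
largest horizontal set $G$. We have to show that $G=X$.

\begin{keylemma}\label{key}
The function $\dist_G$ is concave along minimal geodesics contained in
$X\setminus G$.
\end{keylemma}

With $\mathcal F$ in place of $G$, and $\partial X=\emptyset$, this is
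\cite[Theorem 0.6]{RW1}. Our proof needs no analysis of singular spaces
of directions: a small perturbation moves the nearest point to the
interior of a ray lying over a regular point of $S$.

If $G\ne X$, Key Lemma~\ref{key} makes the completion $Y$ of a
component of $X\setminus G$ an Alexandrov space. We show that the
maximum set $V$ of $f$ on $Y$ has no boundary and maps to $S$ by a
submetry. The set $V$ may be branched over $S$, but it is a soul of
$Y$, so no $1$-Lipschitz flow on $Y$ can shrink it. Flowing $V$ a
little away from $G$ gives a new horizontal set, which is impossible.
The flowed copies of $V$ are analogues of Yim's pseudo-souls \cite{Yi},
and the argument for their rigidity is the one applied to $S$ in
\cite{Li}.

Section 1 contains background and four lemmas on sets which map to $S$
by a submetry. In Section 2 we prove Key Lemma~\ref{key}, and Theorem A
modulo Proposition~\ref{prop:V}. Section 3 contains the proofs of
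Corollary~\ref{cor:soul} and Theorem B. In Section 4 we study $Y$ and
prove Proposition~\ref{prop:V}.

\section{Preliminaries}

Our general references are \cite{AKP,BGP,Pt2}. We use the following
notation and conventions.

\smallskip
\noindent $\Alex(0)$: complete finite-dimensional Alexandrov spaces of
curvature $\ge0$.

\noindent $T_pZ$, $\uparrow_p^q$: the tangent cone at $p$, and the
direction of a minimal geodesic $[pq]$.

\noindent \emph{Short} means $1$-Lipschitz. An \emph{isometric
embedding} preserves all distances.

\noindent A locally Lipschitz function $g$ is \emph{$\lambda$-concave}
if $g(\gamma(t))-\lambda t^2/2$ is concave for every unit speed minimal
geodesic $\gamma$.

\noindent A \emph{$g$-ray}, for a short function $g$, is a unit speed
ray $\sigma$ with $g(\sigma(r))=g(\sigma(0))-r$.

\noindent A \emph{blow-up} of $Z$ along a convergent sequence $y_i$ is
a pointed limit of $(r_i^{-1}Z,y_i)$ with $r_i\to0$. It has the same
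dimension as $Z$. We always pass to a subsequence along which the
closed sets, short maps and functions $(g-g(y_i))/r_i$ under
consideration converge, and we mark the limits by $\infty$. The blow-up
at a fixed point $y$ is $T_yZ$.
\smallskip

\subsection{The soul and the retraction}

Let $g$ be a concave short function on $Z\in\Alex(0)$. Its gradient
curves are unique and have speed at most $1$, and its gradient flow
consists of short maps. A short curve along which $g$ increases at unit
rate is a gradient curve; this applies to reversed $g$-rays. Suppose
that the superlevel sets of $g$ are compact. For $t\le\max g$, let
$\Phi_t$ fix $\{g\ge t\}$ and move every other point along its gradient
curve to the level $t$. (For $t=\max g$ one takes the limit point of
the curve.) The maps $\Phi_t$ are short \cite{Pe1}; see also
\cite[Section 1.1]{Li}.

On $X$, let $f(x)=\lim_{t\to\infty}(|x\,\partial B(o,t)|-t)$, where $o$
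is a base point. This function is short and concave, its superlevel
sets are compact, and an $f$-ray starts at every point. By the first
variation formula,
\begin{equation}\label{eq:df}
d_yf(\xi)=-\max\{\langle\eta,\xi\rangle:
\eta\text{ is the direction of an $f$-ray from }y\}.
\end{equation}
Let $C_0$ be the maximum set of $f$. As long as $\partial
C_i\ne\emptyset$, the function $\dist_{\partial C_i}$ is concave on
$C_i$; let $C_{i+1}$ be its maximum set. The dimensions of
$X,C_0,C_1,\dots$ decrease strictly, and the last set is $S$. The
retraction $\pi$ is the composition of the maps $\Phi_{\max}$ of these
functions. In particular, it is constant on gradient curves of $f$ and
on $f$-rays.

From now on $m=\dim S=n-2$. We assume $m\ge1$, since otherwise the
theorems are trivial. Let $S^\circ$ be the dense set of \emph{regular}
points of $S$, those with $T_pS=\R^m$. We use the following known
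facts.

\begin{enumerate}
\item[(F1)] Let $V$ be an Alexandrov space without boundary. For
$\xi\in T_pV$ there is $\xi^*\in T_pV$ with $|\xi^*|\le|\xi|$ such that
$d_pg(\xi)+d_pg(\xi^*)\le0$ for every semiconcave $g$
\cite[Section 1.3]{Pt2}. Hence $d_pg=0$ at a minimum point of $g$, and
concave functions are constant if $V$ is compact.

\item[(F2)] A self-map of a compact Alexandrov space without boundary
which is homotopic to the identity is onto, because such a space has a
$\mathbb Z_2$ fundamental class \cite{GP}. If the map is also short, it
is therefore an isometry.

\item[(F3)] Every blow-up of $S$ along a sequence converging to a
regular point is $\R^m$ \cite{BGP}. The tangent cones at the interior
points of a minimal geodesic are isometric, and these points are
regular if an endpoint is regular \cite{Pt1}.

\item[(F4)] A hinge of minimal geodesics in $Z\in\Alex(0)$ which
attains equality in the hinge comparison spans an isometrically
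embedded flat triangle \cite{GM}.

\item[(F5)] Let $C\in\Alex(0)$ have boundary, and let $\dist_{\partial
C}$ be constant on $[pq]$. Every shortest path from $p$ to $\partial C$
orthogonal to $[pq]$ spans with $[pq]$ a flat rectangle, whose opposite
side is a shortest path from $q$ to $\partial C$ (\cite{SY,Ya}; see
\cite[Theorem 0.5]{Li}).

\item[(F6)] In an Alexandrov space without boundary, almost every
tangent vector is the initial vector of a locally minimal geodesic
defined on $[0,\infty)$ \cite{KLP,BMS}. This is needed only for
Theorem B.
\end{enumerate}

\subsection{Lifting sets}

Let $Z\in\Alex(0)$ and let $\rho:Z\to S$ be short. A \emph{lift} of a
unit speed geodesic $\gamma$ is a short curve $c$ with $\rho\circ
c=\gamma$. Lifts of minimal geodesics are minimal geodesics. A nonempty
closed set $A\subset Z$ is a \emph{lifting set} if for all $y\in A$ and
$z\in S$ there is $w\in A$ with $\rho(w)=z$ and $|yw|=|\rho(y)\,z|$. By
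subdivision and the Arzel\`a--Ascoli theorem, a minimal geodesic then
has a lift in $A$ through any given point of $A$ over it. A closed
subset of $X$ is horizontal exactly when its nonempty intersections
with the level sets of $f$ are lifting sets for $\pi$.

Fix a dense sequence $z_1,z_2,\dots$ in $S$ and put
\[
\varphi=\sum_{i\ge1}2^{-i-1}\dist_{z_i}^2 .
\]
This function on $S$ is nonnegative, Lipschitz and $1$-concave. The
idea of adding distance functions in order to make a minimum point
regular is due to Petrunin; compare \cite{ZZ}.

\begin{lemma}\label{lem:min}
Let $A$ be a compact lifting set, and let $g:A\to\R$ be Lipschitz and
$\lambda$-concave along minimal geodesics contained in $A$.
\begin{enumerate}
\item If $g$ attains its minimum at $y$, then over each $z\in S$ there
is $w\in A$ with $g(w)\le g(y)+\frac\lambda2|\rho(y)\,z|^2$.
\item If $\eps>0$ and $g+\eps\varphi\circ\rho$ attains its minimum at
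$y$, then $p=\rho(y)$ is regular and $d_p\varphi$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_*(z)$ be the minimum of $g$ on $A\cap\rho^{-1}(z)$. This
function is Lipschitz. It is $\lambda$-concave, since the restrictions
of $g$ to lifts support it from above. So (1) follows from (F1).

In (2), (F1) gives $d_p(g_*+\eps\varphi)=0$. Let $z_i\ne p$,
$\xi=\uparrow_p^{z_i}$ and $D=\eps2^{-i-1}\dist_{z_i}^2$. Both $D$ and
$g_*+\eps\varphi-D$ are semiconcave, so (F1) forces
$d_pD(\xi)+d_pD(\xi^*)=0$. By the first variation formula,
$\langle\xi,\xi^*\rangle=-1$. Thus a dense set of directions at $p$
have opposites, and $T_pS=\R^m$. Finally, $\eps d_p\varphi=-d_pg_*$ is
both concave and convex.
\end{proof}

\begin{lemma}\label{lem:split}
\textup{(1)} Let $W\in\Alex(0)$ and let $\rho:W\to\R^m$ be short.
Suppose that for some $x\in W$ every line through $\rho(x)$ has a lift
through $x$. Then $W=\R^m\times N$ and $\rho$ is the projection. A
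concave Lipschitz function which is constant on one slice
$\R^m\times\{q\}$ is constant on every slice.

\textup{(2)} Let $A\subset Z$ be a lifting set, and let $y_i\in A$
converge to $y$ with $\rho(y)\in S^\circ$. Then every blow-up along
$y_i$ splits as in \textup{(1)}, and $A_\infty$ is a union of slices.
Moreover, a minimal geodesic starting at $\rho(y)$ has exactly one lift
in $Z$ starting at $y$, and this lift lies in $A$.
\end{lemma}

\begin{proof}
(1) For a unit vector $\xi$, the short function
$\langle\rho,\xi\rangle$ increases at unit rate along a line. By the
splitting theorem it is the coordinate function of the corresponding
line factor. Write $W=\R^d\times N'$, where $N'$ contains no line. Then
$\rho$ is an affine map of $\R^d$ whose linear part has isometric
transpose, so it is an orthogonal projection. A Lipschitz function
which is constant on one slice is bounded on the others, and bounded
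concave functions on $\R^m$ are constant.

(2) By (F3), $\rho_\infty$ takes values in $\R^m$. The lifting property
passes to $A_\infty$, so (1) applies, and $A_\infty$ contains the slice
through each of its points. In $T_yZ=\R^m\times N$, any lift of
$\gamma$ has initial vector $(\gamma^+(0),0)$, which determines it.
\end{proof}

Vectors in the factor $N$ of $T_yZ$ are called \emph{vertical}.

\begin{lemma}\label{lem:fill}
Let $A\subset Z$ be a compact lifting set. Suppose that at each $y\in
A$ over $S^\circ$ some blow-up of $A$ is all of $T_yZ$. Then $A=Z$.
\end{lemma}

\begin{proof}
Suppose $x\notin A$, and let $y$ minimize
$\dist_x^2+\eps\varphi\circ\rho$ on $A$. By Lemma~\ref{lem:min}, $y$
lies over $S^\circ$, so $\uparrow_y^x$ is tangent to $A$. Minimality
gives $2|xA|\le2|xy|\le\eps\operatorname{Lip}\varphi$, which fails for
small $\eps$.
\end{proof}

\subsection{Flat strips}

The next lemma is a form of the flat strip property of \cite{SY,Ya} and
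\cite[Lemma 1.1]{Li}, with $S$ replaced by a lifting set.

\begin{lemma}\label{lem:strip}
Let $g$ be a concave short function on $Z$ such that $\rho$ is constant
on $g$-rays, and let $A\subset\{g=c\}$ be a compact lifting set. Let
$\sigma$ be a $g$-ray from $y\in A$, let $z\in S$, and put
$l=|\rho(y)\,z|$. Then there is an isometric embedding
$\iota:[0,l]\times[0,\infty)\to Z$ with
\[
\iota(0,r)=\sigma(r),\qquad \iota(l,0)\in A\cap\rho^{-1}(z),\qquad
g(\iota(t,r))=c-r.
\]
The curves $\iota(\cdot,r)$ are lifts of one minimal geodesic from
$\rho(y)$ to $z$. For each $\tau\ge0$, the points $\sigma(\tau)$, where
$\sigma$ ranges over the $g$-rays starting in $A$, form a lifting set.
\end{lemma}

\begin{proof}
On $A$, the function $\dist_{\sigma(1)}^2$ attains its minimum $1$ at
$y$. By Lemma~\ref{lem:min}(1) there is $w\in A$ over $z$ with
$|w\,\sigma(1)|^2\le1+l^2$. The function $k(r)=|w\,\sigma(r)|^2-r^2$ is
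concave, and it is nonnegative because $g$ is short. So it is
nondecreasing. As $k(1)\le l^2\le k(0)$, we get $k\equiv l^2$.

We may assume $l>0$. By the first variation formula, some $[yw]$ is
orthogonal to $\sigma$. By (F4), $[yw]$ and $\sigma|_{[0,R]}$ span a
flat triangle, and letting $R\to\infty$ gives $\iota$. We have $g\ge c$
on $[yw]$, hence $g(\iota(t,r))\ge c-r$. On the other hand,
\[
g(\iota(t,r))\le c-R+\sqrt{t^2+(R-r)^2}\longrightarrow c-r
\qquad(R\to\infty).
\]
Thus each $\iota(t,\cdot)$ is a $g$-ray, and the remaining assertions
follow.
\end{proof}

\section{Proof of Theorem A}

\subsection{The largest horizontal set}

\begin{lemma}\label{lem:G}
The set $G$ contains $C_0$, and it contains all gradient curves of $f$
and all $f$-rays which start in $G$.
\end{lemma}

\begin{proof}
The maps $\Phi_t$ of $f$ are short, and they satisfy
$\pi\circ\Phi_t=\pi$ and $f\circ\Phi_t=\max\{f,t\}$. So the closure of
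$\Phi_t(G)$ is horizontal. The assertion about rays follows from
Lemma~\ref{lem:strip}.

Clearly $S\subset G$. If $C_0\neq S$, then $\dim C_0=m+1$ and $S=C_1$.
This is the codimension one situation of \cite{SY}, and we include the
argument. Let $K\subset C_0$ be the union of the shortest paths from
points of $S$ to $\partial C_0$. The map $\pi$ is constant on each of
them. Each is orthogonal to $S$, by (F1) applied to the squared
distance from its midpoint. So $K$ is horizontal by (F5).

Let $y\in K$ lie over $S^\circ$. By Lemma~\ref{lem:split},
$T_yC_0=\R^m\times N$ with $\dim N=1$, and blow-ups of $K$ are unions
of slices. We claim that every vertical direction is tangent to one of
our paths. This is clear if $y$ is interior to a path. If $y\in\partial
C_0$, it holds because $N$ is a half-line. If $y\in S$, it holds
because $y$ is a maximum point of $\dist_{\partial C_0}$, so that every
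direction makes an angle $\le\frac\pi2$ with some path. By
Lemma~\ref{lem:fill}, $K=C_0$.
\end{proof}

\subsection{Proof of Key Lemma~\ref{key}}

By Lemma~\ref{lem:strip} and Lemma~\ref{lem:G}, the Key Lemma is case
(i) of the next statement. Case (ii) will be used for Theorem B. The
second order estimate in the proof follows Perelman's proof that the
distance to the boundary is concave \cite{Pe1}.

\begin{lemma}\label{lem:conc}
Let $\mathcal R$ be a family of $f$-rays, closed under limits, such
that $K_\tau=\{\sigma(\tau):\sigma\in\mathcal R\}$ is horizontal for
every $\tau\ge0$. Let $F$ be the distance from $\bigcup_\tau K_\tau$,
and let $\gamma$ be a minimal geodesic on which $F>0$. Assume that
\begin{enumerate}
\item[(i)] $\mathcal R$ consists of all $f$-rays starting in $G$, or
\item[(ii)] $F<\dist_{K_0}$ on $\gamma$.
\end{enumerate}
Then $F\circ\gamma$ is concave.
\end{lemma}

\begin{proof}
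Suppose not. After restricting $\gamma$ to a compact subinterval $I$,
there is a quadratic polynomial $\psi$ with $\psi''>0$ and $0<\psi\le
F\circ\gamma$, with equality at exactly one point $t_0$, which is
interior to $I$. Put $\chi=\psi^2/2$. For small $\eps>0$ consider
\[
H(t,w,\tau)=\tfrac12|\gamma(t)\,w|^2-\chi(t)+\eps\varphi(\pi(w))-\eps\tau
\]
on the closed set $\{t\in I,\ \tau\ge0,\ w\in K_\tau\}$. Since
$\tau\le\max f-f(w)$, the minimum is attained, at a point
$(t_\eps,y,\tau)$ which stays bounded as $\eps\to0$. Put
$x=\gamma(t_\eps)$ and $\ell=|xy|$. By the choice of $\psi$, we have
$t_\eps\to t_0$ and $\ell\to\psi(t_0)=F(\gamma(t_0))$.
Lemma~\ref{lem:min}(2), applied to $K_\tau\cap\{f=f(y)\}$, shows that
$p=\pi(y)$ is regular and that $d_p\varphi$ is linear.

\emph{Step 1: $\tau>0$.} In case (ii) this holds for small $\eps$,
since then $\ell<|xK_0|$. In case (i), suppose $\tau=0$ and let
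$u=\uparrow_y^x$. The gradient curve of $f$ from $y$ stays in
$G\cap\pi^{-1}(p)$. So minimality gives
$\langle\nabla_yf,u\rangle\le0$, and hence $d_yf(u)\le0$. By
\eqref{eq:df}, some $f$-ray $\sigma$ from $y$ makes an angle
$\le\frac\pi2$ with $u$. Then $H(t_\eps,\sigma(r),r)$ has derivative
$\le-\eps$ at $r=0$, a contradiction.

\emph{Step 2: variations of $y$.} We now have $y=\sigma(\tau)$ with
$\sigma\in\mathcal R$ and $\tau>0$. In the splitting $T_yX=\R^m\times
N$ of Lemma~\ref{lem:split}, the ray $\sigma$ gives a line in the
two-dimensional cone $N$. Therefore
\[
T_yX=E\times\R\quad\text{or}\quad T_yX=E\times[0,\infty),
\qquad E=\R^m\times\R,
\]
where the last coordinate of $E$ points along $\sigma$. We regard
$T_yX$ as a subset of $\R^n$, with $E$ a hyperplane.

Let $\iota$ be a strip along $\sigma$ given by Lemma~\ref{lem:strip}.
By uniqueness of lifts, $\iota(t,r)\in K_r$. Every geodesic direction
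at $p$ occurs for some strip, because a proper subsegment of a minimal
geodesic is the only minimal geodesic between its ends. Straight lines
in these strips give the following. For $\xi=0$, and for a dense set of
$\xi=(\xi_1,\xi_2)\in E$, there is a minimal geodesic $w(s)$, defined
for small $s\ge0$, such that
\[
w(0)=y,\qquad w^+(0)=\xi,\qquad w(s)\in K_{\tau+s\xi_2},
\]
and $\pi\circ w$ is a minimal geodesic with initial vector $\xi_1$.
Along this variation, the last two terms of $H$ increase by at most
\[
sL(\xi)+\tfrac\eps2s^2|\xi|^2,\qquad\text{where }
L(\xi)=\eps\,(d_p\varphi(\xi_1)-\xi_2).
\]

\emph{Step 3: first order conditions.} Put $x_s=\gamma(t_\eps+s)$,
$v_s=|yx_s|\uparrow_y^{x_s}$ and $\beta=\chi'(t_\eps)/\ell$. The
$1$-concave function $\frac12|\gamma(t)\,y|^2$ is touched from below at
$t_\eps$ by $\chi+\mathrm{const}$. Hence
\begin{equation}\label{eq:vs}
|v_s|=\ell+\beta s+o(s),\qquad |v_s|^2\le\ell^2+2\ell\beta s+s^2 .
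\end{equation}
Choose a sequence $s\downarrow0$ along which $v_s\to v$. The hinge
comparison at $y$ gives $|v_s-v_{s'}|\ge|s-s'|$ and
$|x_s\,w(r)|\le|v_s-r\xi|$. Passing to the limit,
\[
|v_s-v|\ge s,\qquad |x\,w(r)|\le|v-r\xi|.
\]
The second inequality and minimality yield $\langle v,\xi\rangle\le
L(\xi)$ for a dense set of $\xi\in E$. Since $L$ is linear, $\langle
v,\xi\rangle=L(\xi)$ on $E$. In particular, $v/\ell$ is within
$O(\eps)$ of a unit normal of $E$.

We may assume that $(v_s-v)/|v_s-v|$ converges to a unit vector $e$.
From \eqref{eq:vs} and $|v_s-v|\ge s$ we get $|\langle
e,v/\ell\rangle|\le|\beta|$. So the orthogonal projection $e'$ of $e$
to $E$ satisfies
\begin{equation}\label{eq:e}
|e'|^2\ge1-\beta^2-O(\eps).
\end{equation}

\emph{Step 4: the second order condition.} Compare the minimum of $H$
with its value at $(t_\eps+s,w(s),\tau+s\xi_2)$. Using \eqref{eq:vs}
and $L(\xi)=\langle v,\xi\rangle$, we obtain
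\begin{align*}
0&\le\tfrac12\bigl(|v_s-s\xi|^2-\ell^2\bigr)-\ell\beta s
-\tfrac12\chi''(t_\eps)s^2+sL(\xi)+\tfrac\eps2s^2|\xi|^2+o(s^2)\\
&\le\tfrac12s^2\bigl(1-\chi''(t_\eps)+(1+\eps)|\xi|^2\bigr)
-s\langle v_s-v,\xi\rangle+o(s^2).
\end{align*}
If $\xi=0$ or $\langle e,\xi\rangle>0$, then $|v_s-v|\ge s$ gives
\[
\chi''(t_\eps)\le1+(1+\eps)|\xi|^2-2\langle e,\xi\rangle .
\]
Let $\xi\to e'$, or take $\xi=0$ if $e'=0$. By \eqref{eq:e},
$\chi''(t_\eps)\le\beta^2+O(\eps)$. As $\eps\to0$, we have
$\beta\to\psi'(t_0)$, while $\chi''=\psi'^2+\psi\psi''$. Thus
$\psi(t_0)\psi''\le0$, a contradiction.
\end{proof}

\subsection{Completing a component of $X\setminus G$}

Suppose that $G\neq X$. Let $U$ be a component of $X\setminus G$ with
its intrinsic metric, let $Y$ be its completion, and put $B=Y\setminus
U$. The inclusion of $U$ extends to a short map $j:Y\to X$. Put
$\rho=\pi\circ j$ and $F=\dist_G$. We also write $f$ and $F$ for
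$f\circ j$ and $F\circ j$.

A Cauchy sequence of $U$ whose limit in $X$ lies in $U$ converges in
$U$, so $B=j^{-1}(G)$. A shortest path from $x\in U$ to $G$ lies in $U$
except for its endpoint, so $F=\dist_B$ on $Y$. The map $j$ sends the
ball of radius $F(x)/4$ about $x\in U$ isometrically onto the
corresponding ball of $X$.

\begin{lemma}\label{lem:Y}
\textup{(1)} $Y\in\Alex(0)$ and $\dim Y=n$. The functions $f$ and $F$
are concave on $Y$, and the superlevel sets of $f$ in $Y$ are compact.

\textup{(2)} An $f$-ray starts at every point of $Y$. Those starting in
$B$ lie in $B$, and $\rho$ is constant on each $f$-ray.
\end{lemma}

\begin{proof}
(1) Fix $x_0\in U$. For $0<\delta<F(x_0)$, let $W_\delta$ be the
component of $U\cap\{F\ge\delta\}$ containing $x_0$. It is closed in
$X$, and it is locally convex by Key Lemma~\ref{key}. By the
globalization theorem, its intrinsic metric has curvature $\ge0$. Its
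geodesics are local geodesics of $X$, so $F$ and $f$ are concave along
them. Consequently $W_\delta$ is convex in $W_{\delta'}$ for
$\delta'<\delta$. Every path in $U$ lies in some $W_\delta$, so each
$W_\delta$ embeds isometrically in $Y$, and their union $U$ is dense.
Hence $Y$ has curvature $\ge0$. It has dimension $n$, as its open
subset $U$ does.

By approximation, any two points of $Y$ are joined by a minimal
geodesic along which $f$ and $F$ are concave. Since proper subsegments
of minimal geodesics are unique, both functions are concave on $Y$.

If a superlevel set of $f$ containing $x_0$ were noncompact, it would
contain a ray from $x_0$. The nonnegative concave function $F$ is at
least $F(x_0)$ on this ray. Its image under $j$ would then contain an
infinite $F(x_0)/4$-separated subset of a compact superlevel set in
$X$, which is impossible.

(2) By Lemma~\ref{lem:G}, an $f$-ray of $X$ which meets $G$ lies
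entirely in $G$. So the $f$-rays starting in $U$ stay in $U$, and their
limits give $f$-rays from the points of $B$. The other assertions hold
because $j$ maps $f$-rays to $f$-rays.
\end{proof}

Let $a=\max_Yf$ and $V=\{y\in Y:f(y)=a\}$. This is a compact convex
subset of $Y$. A point of $V\cap U$ would be a local maximum point of
$f$ in $X$, and hence would lie in $C_0\subset G$. So $V\subset B$. The
following proposition is proved in Section 4.

\begin{proposition}\label{prop:V}
\textup{(1)} $V$ is an $m$-dimensional Alexandrov space without
boundary, and it is a lifting set for $\rho$.

\textup{(2)} There is $v_0\in V$ such that every point of $B$ close
enough to $v_0$ lies on an $f$-ray starting in $V$.
\end{proposition}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem A]
Suppose $G\ne X$, and keep the notation above. Let $\Psi_s$ and
$\Theta_t$ be the gradient flows of $F$ and of $f$ on $Y$. Let
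$P=\lim_{t\to\infty}\Theta_t$ be the short retraction of $Y$ onto $V$.
Fix a small $s>0$ and consider the short maps
\[
h_t=\Theta_t\circ\Psi_s|_V:V\to Y,\qquad t\ge0 .
\]
The gradient of the concave function $F$ does not vanish on $B$, so
$h_0(V)\subset U$.

The map $P\circ h_t=P\circ\Psi_s|_V$ is short and homotopic to the
identity of $V$. By (F2) it is an isometry. Hence every $h_t$ is an
isometric embedding. So $F\circ h_t$ and $f\circ h_t$ are concave on
$V$, and by (F1) they are constants, say $F_t$ and $a_t$. We claim that
\begin{equation}\label{eq:comm}
\rho\circ h_0=\rho\circ P\circ h_0 .
\end{equation}

Let $T\in(0,\infty]$ be the first time at which $F_t=0$. For $t<T$, the
curves $t\mapsto h_t(v)$ lie in $U$, so they are gradient curves of $f$
in $X$, and $\rho$ is constant on them. If $T=\infty$, this gives
\eqref{eq:comm}.

Let $T<\infty$. The point $h_T(v_0)\in B$ is within distance $s$ of
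$v_0$, because $\Theta_T$ is short and fixes $v_0$. By
Proposition~\ref{prop:V}(2), it lies on an $f$-ray from $V$, and its
gradient curve runs back along that ray. Hence $a_{T+t}=a_T+t$ for
$0\le t\le a-a_T$. For \emph{every} $v\in V$, the function $f$
therefore increases at unit rate along the short curve $t\mapsto
j(h_{T+t}(v))$ on this interval. This curve is then a gradient curve in
$X$, so $\pi$ is constant on it. It ends at $j(P(h_0(v)))$, and
\eqref{eq:comm} follows.

Now let $A=j(h_0(V))$. This is a compact subset of $U$ on which $f$ is
constant. Let $v\in V$ and $z\in S$. Since $P\circ h_0$ is an isometry
and $V$ is a lifting set, \eqref{eq:comm} provides $v'\in V$ with
$\rho(h_0(v'))=z$ and $|vv'|=|\rho(h_0(v))\,z|$. As $j\circ h_0$ and
$\pi$ are short, this shows that $A$ is horizontal. So $A\subset G$,
which contradicts $A\subset U$.

Thus $G=X$, and in particular $\pi$ is a submetry. The strips are given
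by Lemma~\ref{lem:strip}, applied to the level set of $f$ through $x$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:soul}]
If $S$ is not a point, then by Theorem A every nonempty open subset of
$X$ contains an isometrically embedded flat square. This excludes
curvature $\ge\kappa>0$.
\end{proof}

We turn to Theorem B. Put $h=\dist_S$ and $X^\circ=\pi^{-1}(S^\circ)$.
The main point is that $h$ is constant along lifts of geodesics.

Since $G=X$, Lemma~\ref{lem:split} shows that every broken geodesic in
$S^\circ$ has a unique lift from each point over its origin, and that
$f$ is constant on this lift. For $x\in X^\circ$, let $\mathcal O(x)$
be the set of endpoints of such lifts starting at $x$. By (F3), its
closure is the smallest horizontal set containing $x$.

Let $A_r$ be the largest horizontal subset of $\{h\le r\}$. Each $A_r$
is compact, and $A_r=\bigcap_{r'>r}A_{r'}$. Every point lies in some
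$A_r$, since the level sets of $f$ are compact and horizontal. So
\[
u(x)=\min\{r\ge0:x\in A_r\}
\]
is a finite lower semicontinuous function. We have $u\ge h$, $u|_S=0$,
and $u(x)=\sup_{\mathcal O(x)}h$ for $x\in X^\circ$.

\begin{lemma}\label{lem:step}
Let $\sigma$ be an $f$-ray in $X^\circ$, and let $y=\sigma(\tau)$. Let
$x\in X^\circ$ have distance $\lambda<f(\sigma(0))-f(x)$ from $\sigma$.
Then
\[
u(x)\le u(y)+\sqrt{\lambda^2+(f(y)-f(x))^2}.
\]
\end{lemma}

\begin{proof}
Moving all points of $\sigma$ along the lifts of one broken geodesic in
$S^\circ$ gives another $f$-ray, by Lemma~\ref{lem:strip}. Let
$\mathcal R$ be the closure of the family of these rays. In the
notation of Lemma~\ref{lem:conc}, $K_r$ is the closure of $\mathcal
O(\sigma(r))$, so it is horizontal. Let $F$ be the distance from
$\bigcup_rK_r$. Put $c=f(\sigma(0))-f(x)$ and $g=\min\{F,c\}$. On the
level set $\{f=f(x)\}$ we have $\dist_{K_0}\ge c$.

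We claim that $g$ is constant on $\mathcal O(x)$. Consider a lift, in
this level set, of a locally minimal geodesic in $S^\circ$. By
uniqueness of lifts, either $F\equiv0$ or $F>0$ on it. By
Lemma~\ref{lem:conc}(ii), $g$ is locally concave on the lift wherever
$g<c$; since $g\le c$, it is concave on the whole lift. If the geodesic
is defined on $[0,\infty)$, then $g\ge0$ forces $g$ to be
nondecreasing. By (F6), the pairs of regular points joined by a minimal
geodesic which extends to $[0,\infty)$ are dense in $S\times S$, and by
(F3) the extensions lie in $S^\circ$. By approximation and uniqueness
of lifts, $g$ is nondecreasing on the lifts of all proper subsegments
of minimal geodesics in $S^\circ$. Reversing the direction proves the
claim.

Let $x'\in\mathcal O(x)$. By the claim, $F(x')=F(x)\le\lambda<c$. So
$F(x')$ is attained at a point $w=\sigma'(\tau')$ with
$\sigma'\in\mathcal R$ and $\tau'>0$. If $x'\ne w$, then $[wx']$ is
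orthogonal to $\sigma'$. In any case,
\[
|x'\,\sigma'(r)|^2\le\lambda^2+(r-\tau')^2\qquad(r\ge0).
\]
Letting $r\to\infty$ gives $f(x)=f(x')\le f(w)$. Note also that
$h(\sigma'(\tau))\le u(y)$.

If $\tau'\ge\tau$, then $0\le\tau'-\tau=f(y)-f(w)\le f(y)-f(x)$, and
taking $r=\tau$ gives the required bound for $h(x')$. If $\tau'<\tau$,
then $h(w)\le h(\sigma'(\tau))$, because the gradient flow of $f$ is
short and fixes $S$. So $h(x')\le u(y)+\lambda$. Now take the supremum
over $x'$.
\end{proof}

\begin{lemma}\label{lem:uh}
$u=h$. In particular, $h$ is constant along lifts of geodesics in
$S^\circ$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\theta>0$, and choose $\eps>0$ with
$\eps\operatorname{Lip}\varphi<\theta$. Let $w$ be a minimum point of
\[
Q=u+(1+\theta)\dist_x+\eps\varphi\circ\pi
\]
on $X$. It suffices to show that $x\in A_{u(w)}$. Indeed, comparison
with a point of $S$ nearest to $x$ then gives
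\[
u(x)\le u(w)\le Q(w)\le(1+\theta)h(x)+\eps\max\varphi,
\]
and we can let $\eps,\theta\to0$.

Suppose $x\notin A_{u(w)}$. The point $w$ minimizes $Q-u$ on
$A_{u(w)}$, so $p=\pi(w)$ is regular by Lemma~\ref{lem:min}. Write
$\uparrow_w^x=(\xi_1,\xi)\in\R^m\times N=T_wX$. Fix $r_i\to0$; below,
convergence of points refers to the corresponding blow-up. We claim
that for every $\delta>0$ there are $w_i\in\pi^{-1}(p)$ converging to a
vertical vector $\xi'$ with
\begin{equation}\label{eq:move}
|\xi\,\xi'|\le2\delta,\qquad u(w_i)\le u(w)+r_i(1+\delta+o(1)).
\end{equation}
Given this, the lifting property of $A_{u(w_i)}$ provides points
$w_i'\to(\xi_1,\xi')$ with $u(w_i')\le u(w_i)$. Then
\[
\limsup_{i\to\infty}\frac{Q(w_i')-Q(w)}{r_i}\le
1+\delta-(1+\theta)(1-2\delta)+\eps\operatorname{Lip}\varphi .
\]
The right side is negative for small $\delta$, a contradiction.

It remains to prove \eqref{eq:move}. If $\xi=0$, take $w_i=w$.
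Otherwise let $\sigma$ be an $f$-ray from $w$ whose direction $\eta\in
N$ makes the smallest angle $\alpha$ with $\xi$. By
Lemma~\ref{lem:step}, $u(\sigma(r))\le u(w)+r$, which settles the case
$\alpha=0$. If $\alpha>0$, then $\eta$ and $\xi$ bound a flat sector of
angle $\alpha$ in the two-dimensional cone $N$. By \eqref{eq:df},
$d_wf=-\langle\eta,\cdot\rangle$ on this sector. Rotating $\xi$ towards
$\eta$ by an angle less than $\delta$ if necessary, we may assume
$0<\alpha<\pi$.

Take an integer $J>4/\delta$, and put $q_k=\delta\eta+\frac kJ\xi$ for
$0\le k\le J$. For $k\ge1$, choose points of $\pi^{-1}(p)$ converging
to $q_k-\frac\delta2\eta$; this is possible because $\pi$ is a
submetry. Choose $f$-rays $\sigma_{k,i}$ from these points. The
limiting initial point is interior to the sector, so the rays converge
to the half-line parallel to $\eta$. Put
$x_{k,i}=\sigma_{k,i}(r_i\delta/2)$ for $k\ge1$, and put
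$\sigma_{0,i}=\sigma$ and $x_{0,i}=\sigma(r_i\delta)$. Then $x_{k,i}\to
q_k$.

Apply Lemma~\ref{lem:step} to the ray $\sigma_{k,i}$, its point
$x_{k,i}$, and the point $x_{k+1,i}$. After division by $r_i$ and up to
$o(1)$, we have $\lambda\le|\xi|\sin\alpha/J$, the values of $f$ at the
two points differ by $|\xi|\cos\alpha/J$, and
$f(\sigma_{k,i}(0))-f(x_{k+1,i})\ge\delta/2-1/J>1/J$. So the lemma
applies for large $i$, and it gives
\[
u(x_{k+1,i})\le u(x_{k,i})+r_i\bigl(1/J+o(1)\bigr).
\]
Summing over $k$ proves \eqref{eq:move} with $w_i=x_{J,i}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $z\in S^\circ$ and put $k=\dist_z\circ\pi$. By Theorem A, $k$ is
the distance from $\pi^{-1}(z)$. Let $\gamma$ be a minimal geodesic in
$X$. We claim that $(h\circ\gamma)'^2+(k\circ\gamma)'^2\le1$ wherever
both derivatives exist. Let $y=\gamma(t)$ be such a point. We may
assume $h(y),k(y)>0$, since otherwise one derivative vanishes.

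A lift of $[\pi(y)\,z]$ from $y$ is a shortest path to $\pi^{-1}(z)$.
By (F3), Lemma~\ref{lem:uh} and continuity, $h$ is constant on it. By
the first variation formula, it is orthogonal to some shortest path
from $y$ to $S$. Let $\alpha,\beta$ be the angles which these two paths
make with $\gamma^+(t)$. The two derivatives equal $-\cos\alpha$ and
$-\cos\beta$. The triangle inequality for angles gives
$|\alpha-\beta|\le\frac\pi2\le\alpha+\beta\le\frac{3\pi}2$, and so
\[
\cos^2\alpha+\cos^2\beta=1+\cos(\alpha+\beta)\cos(\alpha-\beta)\le1 .
\]
Thus $(h,k):X\to\R^2$ is short. Given $x,y\in X$, let $z\to\pi(y)$ to
obtain
\[
|xy|^2\ge(h(x)-h(y))^2+|\pi(x)\,\pi(y)|^2 .
\]
This is the first assertion. For $y\in S$ it reads $|xy|^2\ge
h(x)^2+|\pi(x)\,y|^2$, so $\pi(x)$ is the only point of $S$ nearest to
$x$. The opposite inequality follows from (F1), applied to the
$2$-concave function $\dist_x^2$ on $S$.
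\end{proof}

\section{Structure of the Completed Component}

We return to the notation of Section 2.3, and do not use Theorem A. Put
$B^\circ=B\cap\rho^{-1}(S^\circ)$. All local analysis will take place
at points of $B^\circ$.

\subsection{Lifting geodesics to $B$}

\begin{lemma}\label{lem:Yblow}
Let $b_i\in B$ converge to $b\in B^\circ$. Every blow-up of $Y$ along
$b_i$ has the form $\R^m\times M$, where $\rho_\infty$ is the
projection and $f_\infty$, $F_\infty$ are constant on slices. In
particular, $B_\infty=\{F_\infty=0\}$ is a union of slices.
\end{lemma}

\begin{proof}
Blow up $X$ along $j(b_i)$ at the same scales. Since $G$ is horizontal,
Lemma~\ref{lem:split} shows that $X_\infty=\R^m\times N$ and that the
limits of $f$ and $\dist_G$ are constant on its slices.

By the concavity of $F$ along geodesics from $b_i$ to a fixed point of
$U$, there is $x\in Y_\infty$ with $F_\infty(x)>0$. For every such
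point $x$, the limit map $j_\infty$ sends the open ball of radius
$F_\infty(x)/4$ about $x$ isometrically onto the corresponding ball of
$X_\infty$. This radius is constant over the slice through
$j_\infty(x)$. So every line through $j_\infty(x)$ in that slice is the
image of a unit speed curve through $x$, on which $f_\infty$ and
$F_\infty$ are constant. Now apply Lemma~\ref{lem:split}(1) to
$\rho_\infty=\pi_\infty\circ j_\infty$. The last assertion uses
$F=\dist_B$.
\end{proof}

\begin{lemma}\label{lem:Blift}
\textup{(1)} $B^\circ$ is nonempty, and its closure contains a
neighborhood of $B^\circ$ in $B$.

\textup{(2)} Let $b\in B^\circ$. Every minimal geodesic from $\rho(b)$
to a regular point has a lift in $B^\circ$ starting at $b$, and $f$ is
constant on this lift.
\end{lemma}

\begin{proof}
Let $x\in U$, and let $y$ minimize $\dist_x^2+\eps\varphi\circ\pi$ on
$G$, where $\eps\operatorname{Lip}\varphi<2F(x)$. By
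Lemma~\ref{lem:min}, $\pi(y)$ is regular. Any other point $y'\in
G\cap[xy]$ would satisfy $|xy|^2-|xy'|^2\ge2F(x)|yy'|$, contradicting
minimality. So $[xy]\setminus\{y\}\subset U$, and this path ends in $Y$
at a point of $B^\circ$.

Fix $b\in B^\circ$ and $\theta\in(0,1)$. For $b'\in B$ close to $b$,
and $z\in S$ with $r=|\rho(b')\,z|$ small, there is $b''\in B$ with
\[
|b'b''|\le(1+\theta)r,\qquad|\rho(b'')\,z|\le\theta r .
\]
Otherwise we could blow up a sequence of counterexamples at the scales
$r$ and contradict Lemma~\ref{lem:Yblow}. We iterate this step, as in
the open map theorem of \cite{Ly}. For $b'$ in a smaller neighborhood
and smaller $r$, we obtain $b''\in B$ with
\begin{equation}\label{eq:open}
\rho(b'')=z,\qquad |b'b''|\le\tfrac{1+\theta}{1-\theta}\,|\rho(b')\,z| .
\end{equation}
Since $S^\circ$ is dense, (1) follows.

Let $\gamma:[0,l]\to S$ be as in (2). By (F3) it lies in $S^\circ$.
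Consider the set of $t$ for which some point of $B$ over $\gamma(t)$ is
within $\frac{1+\theta}{1-\theta}t$ of $b$. This set is closed, and by
\eqref{eq:open} its maximum is $l$. Letting $\theta\to0$ gives a point
of $B$ over $\gamma(l)$ at distance $l$ from $b$. By subdivision we
obtain a lift in $B$. Its image under $j$ is a lift in $X$ from
$j(b)\in G$. By Lemma~\ref{lem:split}(2), that lift lies in
$G\cap\{f=f(b)\}$.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $b\in B^\circ$. Then $T_bY=\R^m\times M$, where $M$ is a plane
sector of angle at most $\pi$. The blow-up of $B$ at $b$ is $\R^m\times
M_0$, where $M_0$ consists of one or both edges of $M$. Every direction
of $M$ makes an angle $\le\frac\pi2$ with $M_0$, and
$|d_bf(\xi)|=|\xi|$ for $\xi\in M_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Yblow}, $T_bY=\R^m\times M$ for a two-dimensional
cone $M$, and $d_bF=\dist_{M_0}$ on $M$ for a closed subcone $M_0$.
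This function is concave and not identically zero. By
Lemma~\ref{lem:Y}(2), $M_0$ contains the direction of an $f$-ray.

A nonnegative concave function which vanishes at a point with a
Euclidean neighborhood vanishes identically. So $M$ is a sector, and
$M_0$ is a union of edges. If some direction made an angle $>\frac\pi2$
with $M_0$, then $\dist_{M_0}$ would equal the norm on an open
subsector, and would not be concave.

By Lemma~\ref{lem:Y}(2) and passage to the limit, a $d_bf$-ray
contained in $M_0$ starts at every point of $M_0$. Hence the
homogeneous function $d_bf$ has slope $\pm1$ on each edge in $M_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:V}}

\begin{proof}[Proof of \textup{(1)}]
Fix $p\in S^\circ$. By Lemma~\ref{lem:Blift}, the closed set
$B_p=B\cap\rho^{-1}(p)$ is nonempty. Let $v_0$ maximize $f$ on it. By
the same lemma, $v_0$ maximizes $f$ on $B^\circ$, and hence on a
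neighborhood of $v_0$ in $B$. In the notation of Lemma~\ref{lem:sector}
at $v_0$, we therefore have $d_{v_0}f(\eta)=-1$ for every unit vector
$\eta\in M_0$. Given $\xi\in M$, choose such an $\eta$ with
$\langle\xi,\eta\rangle\ge0$. Then
\[
d_{v_0}f(\xi)\le\lim_{R\to\infty}\bigl(|\xi-R\eta|-R\bigr)
=-\langle\xi,\eta\rangle\le0 .
\]
Since $f$ is concave, $v_0\in V$.

Let $V'$ be the closure of $V\cap B^\circ$. It is nonempty, and it is a
lifting set by Lemma~\ref{lem:Blift}(2). At any $v\in V\cap B^\circ$,
the cone $T_vV$ lies in $(\R^m\times M_0)\cap\{d_vf=0\}$, which is
$\R^m\times\{0\}$ by Lemma~\ref{lem:sector}. On the other hand,
blow-ups of $V'$ contain this slice. So $T_vV=\R^m$, and
Lemma~\ref{lem:fill} with $Z=V$ gives $V'=V$.

If $\partial V\neq\emptyset$, apply Lemma~\ref{lem:min}(1) to the
concave function $\dist_{\partial V}$ on $V$. It gives a point of
$\partial V$ over $p$. This is impossible, because the tangent cone of
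$V$ at that point is $\R^m$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $V_\tau$ be the set of points $\sigma(\tau)$, where $\sigma$ is an
$f$-ray of $Y$ starting in $V$. By (1) and Lemma~\ref{lem:strip}, it is
a lifting set. The union $R=\bigcup_\tau V_\tau$ is closed.

We first show that $R$ contains all points of $B_p$ near $v_0$. Suppose
that $b_i\in B_p\setminus R$ converge to $v_0$. Choose $f$-rays
$\sigma_i$ from $b_i$. They lie in $B_p$, and we may assume that they
converge to an $f$-ray $\sigma$ from $v_0$. Let $w=\sigma(1)$, and let
$w_i$ be the point of $\sigma_i$ with $f(w_i)=f(w)$. Then $w_i\to w$.

If $w_i\ne w$ for infinitely many $i$, blow up at $w$ at the scales
$|ww_i|$. This produces a vertical unit vector tangent to $B$ on which
$d_wf$ vanishes, contrary to Lemma~\ref{lem:sector}. So $w_i=w$ for
large $i$. Then $b_i$ lies on the gradient curve of $f$ from $w$, which
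is $\sigma|_{[0,1]}$ reversed. Thus $b_i\in R$, a contradiction.

Next let $b\in B^\circ$ be close to $v_0$. Lift $[\rho(b)\,p]$ from $b$
by Lemma~\ref{lem:Blift}(2). The lift ends at a point $b'\in B_p$ close
to $v_0$, so $b'\in V_\tau$ for some $\tau$. By
Lemma~\ref{lem:split}(2), the reversed lift from $b'$ lies in $V_\tau$.
Hence $b\in R$. Since $R$ is closed, Lemma~\ref{lem:Blift}(1) completes
the proof.
\end{proof}

\begin{remark}
The main use of the codimension is in \eqref{eq:e}, where the flat
strips through a ray span a hyperplane of the tangent cone. For a soul
of codimension $k$ they span a subspace of codimension $k-1$, and for
$k\ge3$ our argument gives no concavity of $\dist_G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin,
\emph{Alexandrov geometry: foundations}, Grad. Stud. Math. 236, Amer.
Math. Soc., 2024.

\bibitem{BMS} E. Bru\`e, A. Mondino and D. Semola, \emph{The metric
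measure boundary of spaces with lower Ricci curvature bounds}, Geom.
Funct. Anal. 33 (2023).

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D.
Alexandrov spaces with curvature bounded below}, Russian Math. Surveys
47 (1992), no. 2, 1--58.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of
complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972),
413--443.

\bibitem{GM} K. Grove and S. Markvorsen, \emph{New extremal problems
for the Riemannian recognition program via Alexandrov geometry}, J.
Amer. Math. Soc. 8 (1995), 1--28.

\bibitem{GP} K. Grove and P. Petersen, \emph{A radius sphere theorem},
Invent. Math. 112 (1993), 577--583.

\bibitem{KLP} V. Kapovitch, A. Lytchak and A. Petrunin,
\emph{Metric-measure boundary and geodesic flow on Alexandrov spaces},
J. Eur. Math. Soc. 23 (2021), 29--62.

\bibitem{Li} X. Li, \emph{Nonnegatively curved Alexandrov spaces with
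souls of codimension two}, Trans. Amer. Math. Soc. 367 (2015),
3901--3928; arXiv:1301.1238.

\bibitem{LR} X. Li and X. Rong, \emph{Open Alexandrov spaces of
nonnegative curvature}, arXiv:2311.15174.

\bibitem{Ly} A. Lytchak, \emph{Open map theorem for metric spaces}, St.
Petersburg Math. J. 17 (2006), 477--491.

\bibitem{Pe1} G. Perelman, \emph{Alexandrov's spaces with curvatures
bounded from below II}, preprint, 1991.

\bibitem{Pe2} G. Perelman, \emph{Proof of the soul conjecture of
Cheeger and Gromoll}, J. Differential Geom. 40 (1994), 209--212.

\bibitem{Pt1} A. Petrunin, \emph{Parallel transportation for Alexandrov
space with curvature bounded below}, Geom. Funct. Anal. 8 (1998),
123--148.

\bibitem{Pt2} A. Petrunin, \emph{Semiconcave functions in Alexandrov's
geometry}, Surv. Differ. Geom. 11 (2007), 137--201.

\bibitem{RW1} X. Rong and Y. Wang, \emph{The Soul Conjecture in
Alexandrov geometry in dimension 4}, arXiv:1802.04992.

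\bibitem{RW2} X. Rong and Y. Wang, \emph{Finite quotient of join in
Alexandrov geometry}, arXiv:1609.07747.

\bibitem{SY} T. Shioya and T. Yamaguchi, \emph{Collapsing
three-manifolds under a lower curvature bound}, J. Differential Geom.
56 (2000), 1--66.

\bibitem{Ya} T. Yamaguchi, \emph{Collapsing 4-manifolds under a lower
curvature bound}, arXiv:1205.0323.

\bibitem{Yi} J.-W. Yim, \emph{Space of souls in a complete open
manifold of nonnegative curvature}, J. Differential Geom. 32 (1990),
429--455.

\bibitem{ZZ} H.-C. Zhang and X.-P. Zhu, \emph{Yau's gradient estimates
on Alexandrov spaces}, J. Differential Geom. 91 (2012), 445--522.

\end{thebibliography}
\end{document}
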